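\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\trans}{^\top}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}

\begin{document}

\title[Generic realisability, one path at a time]
{Generic realisability can be checked\\ one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A18, 15A29, 15B10, 05C50}
\keywords{Symmetric matrix; Inverse eigenvalue problem; Generic realisability;
Strong spectral property; Join of graphs}

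\begin{abstract}
We give a short proof of the theorem of Levene, Oblak and \v Smigoc that
$0$-$1$ multiplicity matrices are generically realisable. Apart from elementary
linear algebra, it uses only the inverse function theorem and the identity
theorem for real analytic functions. The realising matrices have the strong
spectral property, and the signs of their edge entries can be prescribed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on the vertices $1,\dots,n$. We denote by $S(G)$ the
set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries
occupy exactly the positions given by the edges of $G$. The \emph{inverse
eigenvalue problem for graphs} asks which spectra occur in $S(G)$;
see~\cite{HLS} for an account of the subject. Repeated eigenvalues are the only
obstacle, as any $n$ distinct real numbers form such a spectrum~\cite{MS13}.
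To combine matrices for small graphs into matrices for larger ones, however, one
also needs control of the eigenvectors. Call a vector or a matrix
\emph{nowhere-zero} if it has no zero entry. Monfared and Shader obtained the
following result in this direction.

\begin{theorem}\label{thm:MS}
{\rm\cite[Theorem~4.3]{MS16}}
If $G$ is connected and has $n$ vertices, then any $n$ distinct real numbers are
the eigenvalues of a matrix in $S(G)$ whose eigenvectors are all nowhere-zero.
\end{theorem}

Levene, Oblak and \v Smigoc~\cite{LOS20} introduced a more demanding notion. A
multiset $\sigma$ of $n$ real numbers, listed on the diagonal of a diagonal
matrix $D$, is \emph{generically realisable} for a connected graph $G$ of order
$n$ if each finite set $\mc Y\subseteq\R^n\setminus\{\0\}$ admits an orthogonal
matrix $U$ such that
\[
 UDU\trans\in S(G)\qquad\text{and}\qquad
 U\yy\text{ is nowhere-zero for all }\yy\in\mc Y.
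\]
Theorem~\ref{thm:MS} concerns the case in which $\mc Y$ is the standard basis.

Now suppose that $G$ has connected components $G_1,\dots,G_k$. An $r\times k$
matrix $V$ of non-negative integers \emph{fits} $G$ if its $i$th column sums to
the order of $G_i$ for each $i$. Given real numbers $\mu_1<\dots<\mu_r$, let
$\sigma_i$ be the multiset in which these numbers occur with the multiplicities
listed in the $i$th column of $V$. If for some choice of $\mu_1<\dots<\mu_r$
(which may depend on $i$) each $\sigma_i$ is the spectrum of a matrix in
$S(G_i)$, then $V$ is a \emph{multiplicity matrix} for $G$. If for every choice
each $\sigma_i$ is generically realisable for $G_i$, then $V$ is
\emph{generically realisable} for $G$.

The main theorem of~\cite{LOS21} states that a multiplicity matrix with entries
in $\{0,1\}$ is always generically realisable. The realising matrices found there
also have the \emph{strong spectral property} (\emph{SSP}) of~\cite{BFHHLS}. For
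a symmetric matrix $A$, this means that no nonzero symmetric matrix $X$ commutes
with $A$ and satisfies $A\circ X=I\circ X=0$, where $\circ$ is the entrywise
product.

The proof in~\cite{LOS21}, which is the only earlier proof we know, starts from a
spanning tree. A transversality theorem supplies matrices with the required
spectrum and with edge entries $t^{f(e)}$. A two-part induction determines the
exact rate of decay of every eigenvector entry as $t\to0$, and the exponents
$f(e)$ are chosen to separate these rates, so that a limiting argument rules out
cancellation in $U\yy$. Finally, the remaining edges are inserted by means of the
SSP perturbation theorem~\cite[Theorem~10]{BFHHLS}.

In Section~\ref{sec:main} we prove the same result, including the SSP
(Theorems~\ref{thm:generic} and~\ref{thm:01}). Near the identity, $U$ can be taken
to be an analytic function of the edge entries of $UDU\trans$. It is therefore
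enough to make \emph{one} entry of \emph{one} vector $U\yy$ nonzero at a time, and
for that purpose edge entries may be set to zero. For the $i$th entry we keep only
a shortest path from $i$ to the support of $\yy$. The sum defining $(U\yy)_i$ then
has exactly one nonzero term, so there is no cancellation to rule out. No
asymptotic estimates, reduction to trees or theorems on strong properties are
needed.

Several of the ingredients have been used before. Solving for a prescribed
spectrum near a diagonal matrix is the Jacobian method of Monfared and
Shader~\cite{MS13} (see also~\cite{Monfared}), and the inverse function theorem is
applied to orthogonal conjugation in~\cite{FHLS}. That the path from $i$ to $j$
governs the $(i,j)$ entry of $U$ is visible in~\cite[Lemma~2.3]{LOS21}.
Nonvanishing conditions are treated one at a time in~\cite{LOS20}, using the
irreducibility of special orthogonal groups. For weighted Laplacians whose
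spectrum is not prescribed, generic properties of eigenvectors have been tested on
a spanning tree~\cite{PPP} and, in a grid, on a Hamiltonian
path~\cite[Section~5]{PGPR}. What we add is the use of such a test in an analytic
family with fixed spectrum, with a path chosen according to $i$ and $\yy$.

Section~\ref{sec:app} contains an application to $q(G)$, the least number of
distinct eigenvalues of a matrix in $S(G)$. It uses the fact that our proof allows
arbitrary signs on the edges.

\bigskip
Our notation is as follows. We put $[m]=\{1,\dots,m\}$, and write $|G|$ and $E(G)$
for the order and the edge set of $G$. The path on $n$ vertices is $P_n$. The
\emph{join} $G\vee H$ arises from the disjoint union $G\cup H$ by making every
vertex of $G$ adjacent to every vertex of $H$. The standard basis vectors are
$\e_1,\e_2,\dots$, and the entries of matrices $A,U,\dots$ are
$a(i,j),u(i,j),\dots$. For a square matrix $A$, replacing the diagonal entries by
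zeros gives the matrix $\off(A)$.

\section{Generic realisability of simple spectra}\label{sec:main}

Fix a connected graph $G$ with vertex set $[m]$ and a matrix
$\Lambda=\diag(\lambda_1,\dots,\lambda_m)$ with distinct real diagonal entries, in
any order. Let $\mc W$ be the vector space of real symmetric $m\times m$ matrices
$W$ such that $w(i,j)=0$ unless $\{i,j\}\in E(G)$. Matrices in $\mc W$ have zero
diagonal, and they are allowed to vanish on edges.

We use two standard facts about real analytic maps between finite-dimensional real
vector spaces; see, e.g.,~\cite{KP}.
\begin{itemize}
\item \emph{Inverse function theorem.} An analytic map with invertible derivative
at a point has an analytic local inverse there.
\item \emph{Identity theorem.} An analytic function on an open ball is either
identically zero, or nonzero on a dense open subset of the ball.
\end{itemize}

\begin{lemma}\label{lem:family}
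There exist an open ball $\mc B\subseteq\mc W$ centred at $0$ and an analytic map
$W\mapsto U_W$ from $\mc B$ to $\R^{m\times m}$ such that, for every $W\in\mc B$,
\begin{enumerate}
\item\label{it:off} $U_W$ is orthogonal and $\off(U_W\Lambda U_W\trans)=W$;
\item\label{it:diag} every diagonal entry of $U_W$ exceeds $1/\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polynomial map
\[
 \Phi(U)=\bigl(UU\trans,\ \off(U\Lambda U\trans)\bigr),
 \qquad U\in\R^{m\times m}.
\]
It takes values in the space of pairs of symmetric matrices, the second with zero
diagonal. This space has dimension $\binom{m+1}2+\binom m2=m^2$. We have
$\Phi(I)=(I,0)$, and the derivative of $\Phi$ at $I$ is
\[
 X\mapsto\bigl(X+X\trans,\ \off(X\Lambda+\Lambda X\trans)\bigr).
\]
If $X$ lies in its kernel, then $X\trans=-X$ and $(\lambda_j-\lambda_i)x(i,j)=0$
for $i\ne j$, so $X=0$. Thus the derivative is invertible, and $\Phi$ has an
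analytic local inverse $\Psi$ with $\Psi(I,0)=I$. Put $U_W=\Psi(I,W)$.
Then~\ref{it:off} holds by definition, and since $U_0=I$, \ref{it:diag} holds on a
sufficiently small ball.
\end{proof}

The next lemma is where the connectedness of $G$ is used.

\begin{lemma}\label{lem:path}
For each $i\in[m]$ and each nonzero $\yy\in\R^m$, there exists $W\in\mc B$ with
$(U_W\yy)_i\ne0$.
\end{lemma}

\begin{proof}
Let $P$ be a shortest path in $G$ from $i$ to the set $\{k:y_k\ne0\}$, with
vertices $i=v_0,v_1,\dots,v_d=j$, where possibly $d=0$. Then $j$ is the only vertex
of $P$ at which $\yy$ is nonzero. For a small $t>0$, let $W\in\mc B$ have the entry
$t$ on the edges of $P$ and zeros elsewhere. Write $U=U_W$ and
$A=U\Lambda U\trans$, so that $\off(A)=W$.

If $k$ is not on $P$, then $\e_k$ is an eigenvector of $A$. As the eigenvalues of
$A$ are simple, $\pm\e_k$ is a column of $U$. It must be the $k$th column, because
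$U$ has no zero on its diagonal. Hence $u(i,k)=0$ for all $k$ not on $P$, and
\[
 (U\yy)_i=u(i,j)\,y_j.
\]

It remains to see that $u(i,j)\ne0$, which follows from the classical recurrence
for tridiagonal matrices. The vector $\xx=U\e_j$ satisfies $A\xx=\lambda_j\xx$, and
row $v_s$ of this equation reads
\begin{equation}\label{eq:rec}
 t\,x_{v_{s+1}}=\bigl(\lambda_j-a(v_s,v_s)\bigr)x_{v_s}-t\,x_{v_{s-1}},
 \qquad 0\le s<d,
\end{equation}
with the last term omitted when $s=0$. If $x_{v_0}=u(i,j)$ were zero, then $\xx$
would vanish along all of $P$, contrary to $x_{v_d}=u(j,j)\ne0$.
\end{proof}

Without its last sentence, the following is~\cite[Theorem~2.4]{LOS21}.

\begin{theorem}\label{thm:generic}
Let $G$ be a connected graph of order $m$, let $\Lambda$ be a real diagonal
$m\times m$ matrix with distinct diagonal entries, and let
$\mc Y\subseteq\R^m\setminus\{\0\}$ be finite. Then there is an orthogonal matrix
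$U$ such that $A=U\Lambda U\trans$ lies in $S(G)$ and has the SSP, and $U\yy$ is
nowhere-zero for every $\yy\in\mc Y$. Moreover, the sign of $a(i,j)$ may be
prescribed for each edge $\{i,j\}$ of $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:path} and the identity theorem, each of the functions
\[
 W\mapsto(U_W\yy)_i,\qquad i\in[m],\ \yy\in\mc Y,
\]
is nonzero on a dense open subset of $\mc B$. The intersection of these finitely
many subsets is dense. It therefore meets the non-empty open set of those
$W\in\mc B$ whose edge entries are nonzero and have the prescribed signs. Choose
$W$ in both sets and put $U=U_W$. Then $U\yy$ is nowhere-zero for all
$\yy\in\mc Y$, and $\off(A)=W$ shows that $A$ lies in $S(G)$ and has the required
signs.

For the SSP, suppose that $AX=XA$ and $I\circ X=0$. Since $U\trans XU$ commutes
with $\Lambda$, it is diagonal, so $X=U\diag(\zz)U\trans$ for some $\zz\in\R^m$.
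Taking diagonal entries gives $(U\circ U)\zz=\0$. The non-negative matrix
$U\circ U$ has row sums $1$, and its diagonal entries exceed $1/2$ by
Lemma~\ref{lem:family}\ref{it:diag}. It is thus strictly diagonally dominant, and
hence invertible. So $\zz=\0$ and $X=0$.
\end{proof}

We now drop the assumption that $G$ is connected.

\begin{theorem}\label{thm:01}
{\rm\cite[Theorem~2.5]{LOS21}}
Let $G$ be a graph. A matrix with entries in $\{0,1\}$ that fits $G$ is a
generically realisable multiplicity matrix for $G$.
\end{theorem}

\begin{proof}
For any $\mu_1<\dots<\mu_r$, the multiset $\sigma_i$ determined by the $i$th column
consists of $|G_i|$ distinct numbers. Theorem~\ref{thm:generic}, applied to the
component $G_i$, shows that $\sigma_i$ is generically realisable for $G_i$.
\end{proof}

\begin{corollary}
{\rm\cite[Corollary~2.6(a)]{LOS21}}
All multiplicity matrices for $P_n$ are generically realisable for $P_n$.
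\end{corollary}

\begin{proof}
By a recurrence as in~\eqref{eq:rec}, a vector in a given eigenspace of
$A\in S(P_n)$ is determined by its entry at an end of the path. The eigenvalues of
$A$ are therefore simple, and Theorem~\ref{thm:01} applies.
\end{proof}

\section{An application}\label{sec:app}

For connected graphs $G$ and $H$, the equality $q(G\vee H)=2$ was proved
in~\cite[Theorem~5.2]{MS16} when the orders agree, and
in~\cite[Theorem~3.4]{LOS21} when they differ by at most two. Using
Theorem~\ref{thm:generic} in the construction of~\cite{LOS20}, we can also choose
the signs on the edges of $G$ and $H$.

\begin{corollary}
Let $G$ and $H$ be connected graphs whose orders differ by at most two, and assign
a sign to each edge of $G\cup H$. Then $S(G\vee H)$ contains an orthogonal matrix
with these signs. In particular, $q(G\vee H)=2$.
\end{corollary}

\begin{proof}
We may assume that $|G|=m$ and $|H|=m+d$ with $0\le d\le2$. Let $\Lambda$ be an
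$m\times m$ diagonal matrix with distinct diagonal entries in $(-1,1)$, and let $J$
be a $d\times d$ diagonal matrix with distinct diagonal entries in $\{-1,1\}$
(empty if $d=0$). Put
\[
 \Lambda'=(-\Lambda)\oplus J,\quad
 C=\begin{pmatrix}(I-\Lambda^2)^{1/2}&0_{m\times d}\end{pmatrix},\quad
 M=\begin{pmatrix}\Lambda&C\\ C\trans&\Lambda'\end{pmatrix}.
\]
Then $M^2=I$, the diagonal entries of $\Lambda'$ are distinct, and $C\trans$ has no
zero column. Apply Theorem~\ref{thm:generic}, with the given signs, to $H$,
$\Lambda'$ and the columns of $C\trans$, and call the resulting orthogonal matrix
$T$. As $CT\trans$ is nowhere-zero, we can apply the theorem again to $G$,
$\Lambda$ and the columns of $CT\trans$, obtaining $U$. Now $UCT\trans$ is
nowhere-zero, so the symmetric orthogonal matrix
\[
 (U\oplus T)M(U\oplus T)\trans=
 \begin{pmatrix}
  U\Lambda U\trans&UCT\trans\\ TC\trans U\trans&T\Lambda'T\trans
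 \end{pmatrix}
\]
lies in $S(G\vee H)$ and has the given signs. Its eigenvalues lie in $\{-1,1\}$,
while $q(G\vee H)\ge2$ because $G\vee H$ has an edge.
\end{proof}

\end{document}
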